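\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Han}{\mathrm{Han}}
\DeclareMathOperator{\Mult}{Mult}
\renewcommand{\Re}{\operatorname{Re}}
\setlist[enumerate]{label=\normalfont{(\alph*)}}

\title[Point evaluations on the $H^p$ scale]
{Point evaluations on the $H^p$ scale\\ of a complete Pick space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the pointwise estimates of Aleman, Hartz, McCarthy and
Richter for the $\cH^p$ spaces of a complete Pick kernel, by writing each kernel
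function as an integral of products. The proof gives explicit constants and
needs the Pick property only for scalar data at two points.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $k$ be a kernel on a set $X$, and let $\M$ be the associated Hilbert function
space, with norm $\|\cdot\|$ and multiplier algebra $\Mult(\M)$. Write
$k_x=k(\cdot,x)$, and write $\delta_x$ for evaluation at $x$. We always take $k$ to be
\emph{normalized}, so that $k_{x_0}=1$ for some $x_0\in X$. The weak product
$\cH^1=\M\odot\M$ is the Banach space of functions $h$ on $X$ for which
\[
\|h\|_{\cH^1}=\inf\Big\{\sum_n\|f_n\|\,\|g_n\| \ :\ h=\sum_n f_ng_n\Big\}
\]
is finite. Its anti-dual is the space $\Han$ of symbols of bounded Hankel
operators, and $\Han_0$ consists of the symbols of the compact ones. Aleman,
Hartz, McCarthy and Richter \cite{ahmrHp} introduced the complex interpolation spaces
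\[
\cH^p=[\cH^1,\Han]_\theta,\qquad \theta=1-\frac1p,\quad 1<p<\infty .
\]
We shall prove their main theorem in the following explicit form.

\medskip
\noindent{\bf Theorem \ref{thm:main}.}
{\em Suppose that $k$ is a normalized complete Pick kernel, $x\in X$, $1<p<\infty$
and $\frac1p+\frac1q=1$. Then
\begin{enumerate}
\item $\frac1q\,k(x,x)^{1/p}\le\|\delta_x\|_{(\cH^p)^*}=\|k_x\|_{\cH^q}\le p\,k(x,x)^{1/p}$,
\item $\|\delta_x\|_{(\cH^1)^*}=\|k_x\|_{\Han}=k(x,x)$,
\item $\|\delta_x\|_{\Han_0^*}=\|\delta_x\|_{\Han^*}=\|k_x\|_{\cH^1}\le 2+\frac12\log k(x,x)$,
\item if $k$ is the Drury--Arveson kernel, the norms in {\rm (c)} are at least
$\frac1\pi(1+\log k(x,x))$.
\end{enumerate}}
\medskip

The argument in \cite{ahmrHp}, which is the only one we know of, transfers the
estimates from the disc. It embeds $\M$ in the Drury--Arveson space \cite{amCNP},
finds the scale of the disc as a complemented part of the Drury--Arveson scale,
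and identifies the former with the classical $H^p$ spaces. This last step rests on
the $H^1$--BMO duality and interpolation theory of Fefferman and Stein
\cite{fs72}. Reiteration, reflexivity and the identity $\cH^2=\M$ are also used.

We use none of these. Solving one two-point Pick problem and applying the
fundamental theorem of calculus, we obtain
\[
k_x=1+\int_0^L a_s\,ds,\qquad \|a_s\|_{\cH^1}\le1,\quad \|a_s\|\le e^s,
\]
where $\cosh L=\|k_x\|$. The bound in (c) is then the triangle inequality, and
the upper bound for $\delta_x$ in (a) follows from the three lines theorem. From
interpolation theory we quote only the general facts on density and duality
in Theorem \ref{thm:calderon}.

Section \ref{sec:general} contains the steps that make no use of the Pick
property. The integral formula and the theorem are proved in Section
\ref{sec:pick}, and Section \ref{sec:questions} poses two questions.

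\section{General Spaces}
\label{sec:general}

Assume in this section that $\Mult(\M)$ is dense in $\M$. We begin by recalling the
spaces $\Han$ and $\Han_0$ of \cite[Section 2]{ahmrWP}. Since $\|1\|=1$, the inclusion
$\M\subseteq\cH^1$ is contractive. It has dense range, because one factor in a product
$fg$ can be approximated by multipliers. So every bounded functional on $\cH^1$ is
the continuous extension of $\la\cdot,b\ra$ for a unique $b\in\M$. These functions $b$
form $\Han$, and $\|b\|_{\Han}$ is the norm of the functional. We keep the notation
$\la h,b\ra$ for $h\in\cH^1$, and write $\la b,h\ra$ for its conjugate. Thus
\[
\Han\subseteq\M\subseteq\cH^1
\]
contractively. The Hankel operator $H_b:\M\to\overline{\M}$ is the operator of the bilinear form
$(f,g)\mapsto\la fg,b\ra$. Its norm is $\|b\|_{\Han}$, and $b\in\Han_0$ means that it is compact.

The first lemma is known from \cite[Prop.~2.7]{ahmrHp} and \cite[Thm.~2.5]{ahmrWP}.
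We give the proof, as it is short.

\begin{lemma}
\label{lem:ends}
Let $x\in X$ and $h\in\cH^1$.
\begin{enumerate}
\item We have $k_x\in\Han_0$ and $\|k_x\|_{\Han}=\|\delta_x\|_{(\cH^1)^*}=k(x,x)$.
\item The functional $\la\cdot,h\ra$ has norm $\|h\|_{\cH^1}$ both on $\Han_0$ and on $\Han$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $|f(x)g(x)|\le k(x,x)\|f\|\,\|g\|$, with equality for $f=g=k_x$, the norm of
$\delta_x$ on $\cH^1$ is $k(x,x)$. This functional extends $\la\cdot,k_x\ra$, and
the form $(f,g)\mapsto f(x)g(x)$ has rank one.

(b) By trace duality, the projective tensor product $\M\otimes_\pi\M$ is the dual of
the space of compact operators from $\M$ to $\overline{\M}$. Let $E$ be the span of the
operators $H_{k_y}$, $y\in X$. A tensor $\sum f_n\otimes g_n$ annihilates $E$ exactly when
$\sum f_ng_n=0$ on $X$. Hence $E^*=(\M\otimes_\pi\M)/E^\perp=\cH^1$ isometrically.
So $\la\cdot,h\ra$ has norm $\|h\|_{\cH^1}$ already on the span of the kernel
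functions, and its norm on $\Han$ is no larger.
\end{proof}

By (a), $\Han$ is dense in $\M$, and hence in $\cH^1$.

For a compatible couple of Banach spaces, let $\cF(A_0,A_1)$ consist of the bounded
continuous functions $F$ from the strip $0\le\Re z\le1$ to $A_0+A_1$ that are analytic in the
interior, and for which $t\mapsto F(j+it)$ lies in $C_0(\mathbb R,A_j)$ for $j=0,1$.
It is a Banach space under $\|F\|_\cF=\sup_{j,t}\|F(j+it)\|_{A_j}$, and
$[A_0,A_1]_\theta$ is the set of values $F(\theta)$, with the quotient norm. Call $F$
\emph{elementary} if it is a finite sum of functions $\psi(z)a$, with
$\psi\in\cF(\mathbb C,\mathbb C)$ and $a\in A_0\cap A_1$.

\begin{theorem}[Calder\'on, Bergh]
\label{thm:calderon}
Let $(A_0,A_1)$ be a compatible couple and let $0<\theta<1$.
\begin{enumerate}
\item The elementary functions are dense in $\cF(A_0,A_1)$.
\item Suppose that $A_1$ is a dense subspace of $A_0$, so that $A_0^*\subseteq A_1^*$. Then the
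norm of any $\ell\in A_0^*$ as a functional on $[A_0,A_1]_\theta$ equals its norm in
$[A_0^*,A_1^*]_\theta$.
\end{enumerate}
\end{theorem}

Part (a) is contained in \cite[Lemma 4.2.3]{bl76}. For (b), Calder\'on's duality theorem
(\cite{cal64}, \cite[Thm.~4.5.1]{bl76}) identifies the dual isometrically with the upper space
$[A_0^*,A_1^*]^\theta$, and Bergh \cite{be79} showed that the upper space contains
the lower space $[A_0^*,A_1^*]_\theta$ isometrically.

The next two lemmas use the reflection $z\mapsto1-\bar z$ of the strip. The symmetry it
expresses is the one behind the theorem that $\cH^2=\M$, for which see
\cite{pis96,cs98,wat00}, and we claim no novelty for it.

\begin{lemma}
\label{lem:dual}
Let $1<p<\infty$ and $\frac1p+\frac1q=1$. If $b\in\Han$, then the functional
$\la\cdot,b\ra$ has norm $\|b\|_{\cH^q}$ on $\cH^p$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ends}(b), $Jh=\la\cdot,h\ra$ defines a conjugate linear isometry of $\cH^1$ into
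$\Han^*$. By the definition of $\Han$, it also maps $\Han$ isometrically onto $(\cH^1)^*$.
So $\widetilde F(z)=JF(1-\bar z)$ defines a conjugate linear isometry
\[
\cF(\cH^1,\Han)\to\cF((\cH^1)^*,\Han^*),\qquad F\mapsto\widetilde F .
\]
Its range is closed and contains the elementary functions, so it is onto.
Moreover, $\widetilde F(1/q)=Jb$ if and only if $F(1/p)=b$. Hence the norm of $Jb$ in
$[(\cH^1)^*,\Han^*]_{1/q}$ is the norm of $b$ in $[\cH^1,\Han]_{1/p}=\cH^q$.
Now apply Theorem \ref{thm:calderon}(b) with $\theta=1/q$.
\end{proof}

\begin{lemma}
\label{lem:lines}
Let $F\in\cF(\cH^1,\Han)$ be elementary with $\|F\|_\cF\le1$, and put $f=F(1-\frac1p)$. Then
\begin{enumerate}
\item $|\la f,g\ra|\le\|g\|_{\Han}^{2/p-1}\,\|g\|^{2-2/p}$ \ if $1<p\le2$ and $g\in\Han$,
\item $|\la f,g\ra|\le\|g\|^{2/p}\,\|g\|_{\cH^1}^{1-2/p}$ \ if $2\le p<\infty$ and $g\in\M$.
\end{enumerate}
\end{lemma}

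\begin{proof}
The bounded analytic function $\la F(z),F(1-\bar z)\ra$ has modulus at most $1$ on both
edges of the strip, and hence throughout. On the line $\Re z=\frac12$ it equals
$\|F(z)\|^2$. Therefore, on the lines $\Re z=0$, $\frac12$ and $1$, the modulus of $\la F(z),g\ra$ is at most
$\|g\|_{\Han}$ (if $g\in\Han$), $\|g\|$ and $\|g\|_{\cH^1}$, respectively. Apply the three lines
theorem in the left half of the strip for (a), and in the right half for (b).
\end{proof}

\section{Complete Pick Spaces}
\label{sec:pick}

From now on $k$ is a normalized complete Pick kernel; see \cite{ampi}. We need only
the scalar two-point case of the definition: if $y_1\ne y_2$ and the $2\times2$ matrix
\[
\big[(1-w_i\overline{w_j})\,k(y_i,y_j)\big]
\]
is positive semi-definite, then some multiplier of norm at most $1$ takes the
values $w_1,w_2$ at $y_1,y_2$.

Fix $x\in X$ and write $K=k(x,x)$. As $\|k_x-1\|^2=K-1$, we have $K\ge1$, and we may define
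$L\ge0$ and $0\le r<1$ by
\[
K=\cosh^2L=\frac1{1-r^2}.
\]
Then $r=\tanh L$ and $e^{2L}\le4K$. The following description of the extremal multiplier is
well known; see for instance Hartz \cite[Prop.~3.1]{ha17}.

\begin{lemma}
\label{lem:phi}
There is a multiplier $\varphi$ of norm at most $1$ such that $\varphi(x_0)=0$ and
$k_x=1/(1-r\varphi)$.
\end{lemma}

\begin{proof}
If $K=1$, take $\varphi=0$. Otherwise $x\neq x_0$, and the Pick matrix for the data $x_0\mapsto0$,
$x\mapsto r$ has all its entries equal to $1$. Let $\varphi$ be a solution of norm at most $1$. Then
$\|k_x-1\|^2=r^2K$, $\la\varphi k_x,k_x-1\ra=rK$ and $\|\varphi k_x\|^2\le K$, so
\[
\|k_x-1-r\varphi k_x\|^2\le r^2K-2r^2K+r^2K=0. \qedhere
\]
\end{proof}

In particular every kernel function is a multiplier, so Section \ref{sec:general} applies.

The next lemma is the main step. It is modelled on the classical way of bounding
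a BMOA function by integrating its derivative along a radius, with the path
$1/(1-t\varphi)$ in place of the radius. The orthogonality argument comes from
Littlewood's proof of his subordination principle \cite{li25}.

\begin{lemma}
\label{lem:integral}
There is a continuous map $s\mapsto a_s$ from $[0,L]$ to $\M$ such that
\[
k_x=1+\int_0^La_s\,ds,\qquad \|a_s\|_{\cH^1}\le1,\qquad\|a_s\|\le e^s .
\]
\end{lemma}

\begin{proof}
For $0\le t<1$ let $g_t=1/(1-t\varphi)=\sum_{n\ge0} t^n\varphi^n$. This power series converges in
$\Mult(\M)$. In the identity $g_t=1+t\varphi g_t$, the last term vanishes at $x_0$, and so
is orthogonal to $1=k_{x_0}$. Thus $\|g_t\|^2\le1+t^2\|g_t\|^2$, and we have
\[
\|g_t\|^2\le\frac1{1-t^2},\qquad \|g_t\|_{\Mult(\M)}\le\frac1{1-t}.
\]
Substitute $t=\tanh s$, and set
\[
a_s=\frac{d}{ds}\,g_t=(1-t^2)\,\varphi g_t^2 .
\]
Since $g_0=1$ and $g_r=k_x$, the integral formula holds. Finally,
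\begin{align*}
\|a_s\|_{\cH^1}&\le(1-t^2)\,\|\varphi g_t\|\,\|g_t\|\le1,\\
\|a_s\|&\le(1-t^2)\,\|g_t\|_{\Mult(\M)}\,\|g_t\|\le\sqrt{\frac{1+t}{1-t}}=e^s. \qedhere
\end{align*}
\end{proof}

We are ready for the theorem of \cite{ahmrHp}. For the Dirichlet space, parts (b) and
(c) go back to Arcozzi, Rochberg, Sawyer and Wick \cite{arsw11}. In (d), the
Drury--Arveson kernel is the complete Pick kernel $S(z,w)=1/(1-\la z,w\ra)$ on the open unit
ball of $\ell^2(d)$, for any cardinal $d\ge1$. For the two lower bounds we follow
\cite{ahmrHp}, testing on $k_x$ in (a) and restricting to a disc in (d).

\begin{theorem}
\label{thm:main}
Suppose that $k$ is a normalized complete Pick kernel, $x\in X$, $1<p<\infty$
and $\frac1p+\frac1q=1$. Then
\begin{enumerate}
\item $\frac1q\,k(x,x)^{1/p}\le\|\delta_x\|_{(\cH^p)^*}=\|k_x\|_{\cH^q}\le p\,k(x,x)^{1/p}$,
\item $\|\delta_x\|_{(\cH^1)^*}=\|k_x\|_{\Han}=k(x,x)$,
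\item $\|\delta_x\|_{\Han_0^*}=\|\delta_x\|_{\Han^*}=\|k_x\|_{\cH^1}\le 2+\frac12\log k(x,x)$,
\item if $k$ is the Drury--Arveson kernel, the norms in {\rm (c)} are at least
$\frac1\pi(1+\log k(x,x))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\delta_x=\la\cdot,k_x\ra$, all the equalities, including (b), follow from Lemmas
\ref{lem:ends} and \ref{lem:dual}. It remains to prove the inequalities.

(a) By Theorem \ref{thm:calderon}(a), the norm of $\delta_x$ on $\cH^p$ is the supremum of $|f(x)|$
over the functions $f$ in Lemma \ref{lem:lines}. If $p\le2$, part (a) of that lemma gives
\[
|f(x)|=|\la f,k_x\ra|\le K^{2/p-1}K^{1-1/p}=K^{1/p}.
\]
If $p\ge2$, part (b) of that lemma and Lemma \ref{lem:integral} give
\begin{align*}
|f(x)|&\le|\la f,1\ra|+\int_0^L|\la f,a_s\ra|\,ds\le1+\int_0^Le^{2s/p}\,ds\\
&\le\frac p2\,e^{2L/p}\le\frac p2\,(4K)^{1/p}\le p\,K^{1/p}.
\end{align*}
So the upper bound holds for every $p$. With $p$ and $q$ exchanged, it says that
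$\|k_x\|_{\cH^p}\le qK^{1/q}$, and therefore
\[
\|\delta_x\|_{(\cH^p)^*}\ge\frac{k_x(x)}{\|k_x\|_{\cH^p}}\ge\frac1q\,K^{1/p}.
\]

(c) By Lemma \ref{lem:integral}, $\|k_x\|_{\cH^1}\le1+L\le1+\frac12\log(4K)\le2+\frac12\log K$.

(d) Here $x=rv$ for a unit vector $v$. Since $S(\lambda v,\mu v)=1/(1-\lambda\bar\mu)$, restriction to the
disc $\{\lambda v:|\lambda|<1\}$ maps $\M$ contractively into the Hardy space $H^2$. By the
Cauchy--Schwarz inequality, it maps $\cH^1$ contractively into $H^1$. It sends $k_x$ to
$1/(1-r\lambda)$, and $|1-re^{it}|\le1-r+|t|\le K^{-1}+|t|$. Hence
\[
\|k_x\|_{\cH^1}\ge\frac1\pi\int_0^\pi\frac{dt}{K^{-1}+t}
=\frac{\log(1+\pi K)}\pi\ge\frac{1+\log K}\pi. \qedhere
\]
\end{proof}

\begin{remark}
The Pick property entered only through Lemma \ref{lem:phi}, so (a)--(c) hold for every
normalized kernel with the scalar two-point Pick property.

Also, the factor $p$ in (a) has the right order of growth. Take $k=S$ and choose $x$ with
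$K=e^p$. Since $\cH^q\subseteq\cH^1$ contractively, (d) gives
\[
\|k_x\|_{\cH^q}\ge\|k_x\|_{\cH^1}\ge\frac{1+p}{\pi e}\,K^{1/p}.
\]
\end{remark}

\section{Questions}
\label{sec:questions}

\begin{question}
For $1<p<2$, the proof places the ratio $\|\delta_x\|_{(\cH^p)^*}/k(x,x)^{1/p}$
between $1/q$ and $1$. What is its infimum over all normalized complete Pick kernels and all points?
\end{question}

\begin{question}
Which normalized kernels without the two-point Pick property admit a decomposition as in
Lemma \ref{lem:integral}, up to constants?
\end{question}

\begin{thebibliography}{99}

\bibitem{amCNP}
J. Agler and J. E. McCarthy, \emph{Complete Nevanlinna--Pick kernels},
J. Funct. Anal. \textbf{175} (2000), 111--124.

\bibitem{ampi}
J. Agler and J. E. McCarthy, \emph{Pick interpolation and Hilbert function spaces},
Graduate Studies in Mathematics, vol.~44, Amer. Math. Soc., Providence, RI, 2002.

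\bibitem{ahmrHp}
A. Aleman, M. Hartz, J. E. McCarthy and S. Richter,
\emph{An $H^p$ scale for complete Pick spaces},
Studia Math. \textbf{258} (2021), 343--359; arXiv:2005.08909.

\bibitem{ahmrWP}
A. Aleman, M. Hartz, J. E. McCarthy and S. Richter,
\emph{Weak products of complete Pick spaces},
Indiana Univ. Math. J. \textbf{70} (2021), 325--352; arXiv:1804.10693.

\bibitem{arsw11}
N. Arcozzi, R. Rochberg, E. Sawyer and B. D. Wick,
\emph{Function spaces related to the Dirichlet space},
J. Lond. Math. Soc. (2) \textbf{83} (2011), 1--18.

\bibitem{be79}
J. Bergh, \emph{On the relation between the two complex methods of interpolation},
Indiana Univ. Math. J. \textbf{28} (1979), 775--778.

\bibitem{bl76}
J. Bergh and J. L\"ofstr\"om, \emph{Interpolation spaces. An introduction},
Springer-Verlag, Berlin, 1976.

\bibitem{cal64}
A. P. Calder\'on, \emph{Intermediate spaces and interpolation, the complex method},
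Studia Math. \textbf{24} (1964), 113--190.

\bibitem{cs98}
F. Cobos and T. Schonbek, \emph{On a theorem by Lions and Peetre about interpolation
between a Banach space and its dual}, Houston J. Math. \textbf{24} (1998), 325--344.

\bibitem{fs72}
C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables},
Acta Math. \textbf{129} (1972), 137--193.

\bibitem{ha17}
M. Hartz, \emph{On the isomorphism problem for multiplier algebras of
Nevanlinna--Pick spaces}, Canad. J. Math. \textbf{69} (2017), 54--106; arXiv:1505.05108.

\bibitem{li25}
J. E. Littlewood, \emph{On inequalities in the theory of functions},
Proc. London Math. Soc. (2) \textbf{23} (1925), 481--519.

\bibitem{pis96}
G. Pisier, \emph{The operator Hilbert space OH, complex interpolation and tensor norms},
Mem. Amer. Math. Soc. \textbf{122} (1996), no.~585.

\bibitem{wat00}
F. Watbled, \emph{Complex interpolation of a Banach space with its dual},
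Math. Scand. \textbf{87} (2000), 200--210.

\end{thebibliography}

\end{document}
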